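\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Common complements, rank-metric coverings\\ and maximal partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Our aim is to find out how many $k\times k$ matrices over a finite field are needed if every matrix is to differ from one of them by a singular matrix. We show that, over a fixed field, the answer is $k^{1+o(1)}$. We also bound from below the size of maximal partial spreads.

\medskip
Let us fix the notation.

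\medskip
Throughout, $q$ is a prime power and $V$ is a finite dimensional vector space over $\F_q$. A $k$-subspace is a linear subspace of dimension $k$. Two subspaces are disjoint if their intersection is $\{0\}$.

A \emph{common complement} of $k$-subspaces $A_1,\ldots,A_m$ of $V$ is a subspace $W$ such that $V=W\oplus A_i$ for all $i$. A linear map $f:V\to\F_q^k$ is \emph{adapted} to $A_1,\ldots,A_m$ if it is injective on each $A_i$. The common complements are the kernels of the adapted maps. In particular, their existence does not depend on the ambient space.

\medskip
Let $\kappa_q(k)$ be the least $m$ for which there are $k\times k$ matrices $M_1,\ldots,M_m$ over $\F_q$ such that
$$\prod_{i=1}^m\det(X-M_i)=0\qquad\textrm{for all }X\in\F_q^{k\times k}.$$
This is the least size of a code of covering radius at most $k-1$ in $\F_q^{k\times k}$ for the rank metric. It is also the least number of translates of $GL_k(\F_q)$ with empty intersection.

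To matrices $M_1,\ldots,M_m$ we attach the $k$-subspaces
\begin{equation}\label{graphs}
A_0=\{0\}\times\F_q^k,\qquad A_i=\{(x,M_ix):x\in\F_q^k\}\quad(1\leq i\leq m)
\end{equation}
of $\F_q^{2k}$. Then $A_0$ is a complement of each of $A_1,\ldots,A_m$. The common complements of $A_0,\ldots,A_m$ are the graphs of the matrices $X$ such that all the $X-M_i$ are invertible.

\medskip
A partial $k$-spread of $\F_q^n$ is a set of pairwise disjoint $k$-subspaces. For $n\geq2k$, let $\sigma_q(n,k)$ be the least size of a partial $k$-spread of $\F_q^n$ which is maximal for inclusion.

\medskip
Here is what is known about these numbers.

\medskip
A vector space over $\F_q$ is not the union of $q$ proper subspaces. Choosing the vectors of a complement one at a time gives the following classical fact. For estimates of the number of common complements, see Gruica and Ravagnani \cite{GR}.

\begin{theorem}\label{folk}Any family of at most $q$ subspaces of the same dimension has a common complement. In particular $\kappa_q(k)\geq q$.\end{theorem}

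In the other direction, take the zero matrix and all the matrices whose only nonzero entry is in the first row. Expanding the determinant along this row, we see that
\begin{equation}\label{upper}\kappa_q(k)\leq k(q-1)+1.\end{equation}
No smaller example uses only the first row. This is the theorem of Jamison \cite{Ja} and of Brouwer and Schrijver \cite{BS}:

\begin{theorem}A subset of $\F_q^k$ which meets all affine hyperplanes has at least $k(q-1)+1$ points.\end{theorem}

Covering codes for the rank metric are studied by Gadouleau and Yan in \cite{GY} and by Byrne and Ravagnani in \cite{BR}. We also recall that Handelman has considered intersections of translates of the unit group of a ring. For arbitrary matrices, none of the lower bounds on $\kappa_q(k)$ known to us tends to infinity with $k$.

\medskip
The situation is similar for maximal partial spreads. The bounds of Beutelspacher \cite{Be} and Govaerts \cite{Go} come from blocking sets and have order $q^{n-2k+1}$. For $n=2k$, the best result known to us is due to Glynn \cite{Gl} when $k=2$ and to De Boeck \cite{DB} in general:

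\begin{theorem}\label{deboeck}We have $\sigma_q(4,2)\geq2q$, and $\sigma_q(2k,k)\geq2q-1$ for all $k\geq2$.\end{theorem}

Section 2 lists our statements. Section 3 contains the lemmas that they share, and each later section treats one case.

\section{Results}

\subsection{Case where $q$ is small}

\begin{theorem}\label{small}Let $m\geq1$ and $k\geq m\,(3\log_q(m+1)+5)$. For any $M_1,\ldots,M_m\in\F_q^{k\times k}$, there is $X\in\F_q^{k\times k}$ such that all the $X-M_i$ are invertible.\end{theorem}

\begin{corollary}\label{growth}For all $q$ and $k$,
$$\frac{k}{3\log_qk+5}<\kappa_q(k)\leq k(q-1)+1.$$
So $\kappa_q(k)=k^{1+o(1)}$ for fixed $q$. Moreover, for each $m$, there are only finitely many pairs $(q,k)$ such that some $m$ translates of $GL_k(\F_q)$ have empty intersection.\end{corollary}

\subsection{Case where $q$ is large}

\begin{theorem}\label{large}For all $q$ and $k$, $\displaystyle\ \kappa_q(k)>\frac{q-1}{6}\sqrt{\frac{k}{\log_2q}}$.\end{theorem}

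\subsection{Case where the subspaces are pairwise disjoint}

\begin{theorem}\label{spread}Let $n\geq2k$ and $\rho=n-2k+1$. Then
$$\sigma_q(n,k)>\frac{k}{19\rho}\,q^{\rho}.$$
In particular, a maximal partial $k$-spread of $\F_q^{2k}$ has more than $kq/19$ members.\end{theorem}

This improves Theorem \ref{deboeck} for all $q$ as soon as $k\geq38$.

\subsection{Case where the family is minimal}

A family of $k$-subspaces is \emph{minimal} if it has no common complement while each of its proper subfamilies has one. The next theorem is an analogue, for such families, of Neumann's bound for irredundant coverings of a group by cosets \cite{Ne}.

\begin{theorem}\label{minimal}If $A_1,\ldots,A_m$ is a minimal family of $k$-subspaces, then
$$\dim\sum_{i=1}^mA_i\leq k+\frac{7m^2}{q-1}\qquad\textrm{and}\qquad\dim\bigcap_{i=1}^mA_i\geq k-\frac{7m^2}{q-1}.$$\end{theorem}

So the family comes from the space $\sum A_i/\bigcap A_i$, whose dimension is bounded independently of $k$. The order $m^2/q$ is best possible:

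\begin{proposition}\label{sharp}Let $a\geq1$, $k\geq2a$ and $m=2a(q-1)+2$. There is a minimal family of $m$ subspaces of dimension $k$ whose sum has dimension at least $k+\frac{m(m-2)}{4(q-1)}$.\end{proposition}

\begin{remark}Corollary \ref{growth} determines $\kappa_q(k)$ for fixed $q$ only up to a factor $O(\log k)$. We do not know whether equality holds in \eqref{upper}. Theorem \ref{spread} is a lower bound, and we do not determine the order of $\sigma_q(2k,k)$.\end{remark}

\section{A few tools}

We use the minimum weight of generalized Reed-Muller codes \cite{KLP}. If $m=u(q-1)+v$ with $0\leq u<n$ and $0\leq v\leq q-2$, then a nonzero function on $\F_q^n$ given by a polynomial of degree at most $m$ is nonzero at $(q-v)q^{n-u-1}$ points or more. By convexity, $q-v\geq q^{1-v/(q-1)}$. This gives the following lemma, which is trivial for $m\geq n(q-1)$.

\begin{lemma}\label{grm}A nonzero function on $\F_q^n$ given by a polynomial of degree at most $m$ is nonzero at $q^{n-m/(q-1)}$ points or more.\end{lemma}

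We also note that, by Bernoulli's inequality,
\begin{equation}\label{bernoulli}m\leq q^{m/(q-1)}\qquad\textrm{for }m\geq q-1.\end{equation}

Random vectors and random linear maps are always uniformly distributed.

For $j\geq2$, a \emph{circuit} of subspaces $N_1,\ldots,N_j$ is a tuple of vectors $x_i\in N_i$ whose sum is zero and whose span has dimension $j-1$. Taking a relation with as few nonzero terms as possible, we get two facts:
\begin{itemize}
\item if the sum $N_1+\cdots+N_p$ is not direct, then some subfamily has a circuit;
\item if $N_0$ is not disjoint from $N_1+\cdots+N_p$, then some subfamily of $N_0,\ldots,N_p$ containing $N_0$ has a circuit.
\end{itemize}

\begin{lemma}\label{circuit}Let $S_1,\ldots,S_j$ be subspaces of $V$ and let $g:V\to\F_q^s$ be a random linear map. The probability that $S_1\cap\ker g,\ldots,S_j\cap\ker g$ have a circuit is at most $q^{\delta-s(j-1)}$, where $\delta=\sum\dim S_i-\dim\sum S_i$.\end{lemma}

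\begin{proof}There are $q^{\delta}$ tuples in $S_1\times\cdots\times S_j$ with sum zero. A tuple whose span has dimension $j-1$ lies in $\ker g$ with probability $q^{-s(j-1)}$.\end{proof}

The next two lemmas say that one common complement gives rise to many others.

\begin{lemma}\label{avoid}Let $A_1,\ldots,A_m$ be $k$-subspaces of $V$ with a common complement, and let $Z$ be a subspace with $\dim Z\leq k-m$. Then they have a common complement disjoint from $Z$.\end{lemma}

\begin{proof}Choose a common complement $W$ with $\dim(W\cap Z)$ minimal. Assume that $W\cap Z$ contains a vector $z\neq0$, and write $W=H\oplus\F_qz$. Each $H+A_i$ is a hyperplane which does not contain $z$, so it is the kernel of a linear form $\varphi_i$ with $\varphi_i(z)=1$.

The affine subspace $\{\varphi_1=\cdots=\varphi_m=1\}$ is not empty and has codimension at most $m$. On the other hand, $H+Z$ has codimension at least $k+1-\dim Z\geq m+1$. So this affine subspace contains a vector $w\notin H+Z$. Then $H\oplus\F_qw$ is a common complement. Its intersection with $Z$ is $H\cap Z$, which is strictly smaller than $W\cap Z$. This contradicts the choice of $W$.\end{proof}

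For $s\leq k$, we say that a linear map $g:V\to\F_q^s$ is \emph{extendable} for a family of $k$-subspaces if there is $h:V\to\F_q^{k-s}$ such that $(g,h)$ is adapted to this family.

\begin{lemma}\label{extend}Let $A_1,\ldots,A_m$ be $k$-subspaces of $V$ with a common complement, and let $0\leq r\leq k$. A random linear map $g:V\to\F_q^{k-r}$ fails to be extendable with probability at most $q^{m/(q-1)-r}$.\end{lemma}

\begin{proof}Put $\mu=m/(q-1)$. We draw the coordinates $g_1,g_2,\ldots$ of $g$ one after the other. The empty tuple is extendable by hypothesis.

Let $s<k-r$ and $d=k-s$. Assume that $(g_1,\ldots,g_s)$ is extendable, by means of $h:V\to\F_q^d$. Then $h$ is bijective on each $N_i=A_i\cap\ker(g_1,\ldots,g_s)$. We may draw $g_{s+1}$ in the form $\gamma+b\cdot h$, where the linear form $\gamma$ and the vector $b\in\F_q^d$ are random and independent. Fix $\gamma$, and let $a_i\in\F_q^d$ be such that $\gamma=a_i\cdot h$ on $N_i$.

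Suppose that some $y\in\F_q^d$ satisfies
\begin{equation}\label{goody}(a_i+b)\cdot y\neq0\qquad\textrm{for all }i.\end{equation}
Let $\pi:\F_q^d\to\F_q^{d-1}$ be a linear map with kernel $\F_qy$. Then $(g_{s+1},\pi\circ h)$ is injective on each $N_i$, so $(g_1,\ldots,g_{s+1})$ is extendable.

Now consider
$$Y=\Big\{(y,\tau)\in\F_q^d\times\F_q:\prod_{i=1}^m(a_i\cdot y+\tau)\neq0\Big\}.$$
It contains $(0,1)$, so $\#Y\geq q^{d+1-\mu}$ by Lemma \ref{grm}. Its elements with $y\neq0$ define $M=\#Y/(q-1)-1$ distinct affine hyperplanes $\{b:b\cdot y=\tau\}$. If $b$ is on one of them, then \eqref{goody} has a solution.

Let $T$ be the number of these hyperplanes through $b$. Two of them share at most $q^{d-2}$ points. Hence $\EE T=M/q$ and $\EE(T^2)\leq\EE T+(\EE T)^2$. By the Cauchy-Schwarz inequality,
$$\PP(T=0)\leq\frac{1}{1+\EE T}\leq\frac{q}{M+1}\leq(q-1)q^{\mu-d}.$$
Summing over $d\geq r+1$ gives the result.\end{proof}

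We can now glue families which are far enough from each other.

\begin{proposition}\label{glue}Let $\mathcal{A}_1,\ldots,\mathcal{A}_p$ be nonempty families of $k$-subspaces of $V$. Assume that each of them has at most $m$ members and has a common complement. Let $S_i$ be the sum of the members of $\mathcal{A}_i$, and write $\dim S_i=k+d_i$. Let $\ell$ be a real number with
$$\frac{m}{q-1}+3\log_qp+3\leq\ell\leq k.$$
Assume that, for all $J\subset\{1,\ldots,p\}$ with $\#J\geq2$,
$$\dim\sum_{i\in J}S_i\geq k+\sum_{i\in J}d_i+(\#J-1)\ell.$$
Then $\mathcal{A}_1\cup\cdots\cup\mathcal{A}_p$ has a common complement.\end{proposition}

\begin{proof}Put $r=\lceil m/(q-1)+\log_qp\rceil+2$, so that $r+2\log_qp\leq\ell\leq k$. Let $g:V\to\F_q^{k-r}$ be random and put $N_i=S_i\cap\ker g$.

By Lemma \ref{extend}, the probability that $g$ is not extendable for some $\mathcal{A}_i$ is at most $pq^{m/(q-1)-r}\leq1/4$.

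By Lemma \ref{circuit}, $j$ given spaces $N_i$ have a circuit with probability at most $q^{(j-1)(r-\ell)}\leq p^{-2(j-1)}$. So the probability that the sum of the $N_i$ is not direct is at most
$$\sum_{j\geq2}\binom{p}{j}p^{-2(j-1)}\leq\sum_{j\geq2}\frac1{j!}<\frac34.$$

We can thus fix $g$ such that the sum of the $N_i$ is direct and such that, for each $i$, some map $(g,h_i)$ is adapted to $\mathcal{A}_i$. Choose $h:V\to\F_q^r$ which agrees with $h_i$ on $N_i$ for all $i$. If $A\in\mathcal{A}_i$, then $A\cap\ker g\subset N_i$, so $(g,h)$ is injective on $A$.\end{proof}

\section{Case where $q$ is small}

\subsection{Proof of Theorem \ref{small}}

Subspaces which are too close to each other for Proposition \ref{glue} will be made equal in a quotient. Treating the dense part of a system first is the idea behind Tarsi's lemma on unsatisfiable formulas (see \cite{AL}).

Let $A_0,\ldots,A_m$ be the subspaces \eqref{graphs} of $V=\F_q^{2k}$. Put $\ell=3\log_q(m+1)+4$, so that
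\begin{equation}\label{budget}(\ell+1)m\leq k.\end{equation}
For a subspace $U$, let $p(U)$ be the number of distinct spaces among $A_1+U,\ldots,A_m+U$. We consider the subspaces $U$ such that:
\begin{enumerate}
\item $U$ is included in a common complement of $A_1,\ldots,A_m$;
\item $U$ is disjoint from $A_0$;
\item $\dim U\leq\ell\,(m-p(U))$.
\end{enumerate}
The space $\{0\}$ is one of them, since $A_0$ is a common complement of $A_1,\ldots,A_m$. Choose such a $U$ of maximal dimension $u$, and put $p=p(U)$.

In $\overline V=V/U$, let $B_0$ be the image of $A_0$ and let $B_1,\ldots,B_p$ be the distinct images of $A_1,\ldots,A_m$. By conditions 1 and 2, these are $k$-subspaces, and $B_1,\ldots,B_p$ have a common complement. Furthermore, $B_0+B_i=\overline V$ for $i\geq1$. We claim that
\begin{equation}\label{hall}\dim\sum_{i\in J}B_i\geq k+(\#J-1)\ell\end{equation}
for all $J\subset\{0,\ldots,p\}$ with $\#J\geq2$.

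\begin{itemize}
\item Assume $0\in J$.

The left-hand side is $2k-u$. By condition 3 and \eqref{budget}, we have $u+p\ell\leq m\ell\leq k$. Since $\#J-1\leq p$, this gives \eqref{hall}.

\item Assume $0\notin J$.

Put $S=\sum_{i\in J}B_i$ and write $\dim S=k+d$. As the $B_i$ are distinct, $d\geq1$. Suppose that $d<(\#J-1)\ell$.

Since $S+B_0=\overline V$, the space $Z=S\cap B_0$ has dimension $d+u$. Now
$$d+u\leq p\ell+(m-p)\ell\leq k-m.$$
By Lemma \ref{avoid}, $B_1,\ldots,B_p$ have a common complement $W$ disjoint from $Z$. The space $W\cap S$ has dimension $d$. Let $U'$ be its preimage in $V$.

The preimage of $W$ is a common complement of $A_1,\ldots,A_m$, so $U'$ satisfies condition 1. We have $W\cap S\cap B_0=W\cap Z=\{0\}$, so $U'\cap A_0\subset U\cap A_0$ and $U'$ satisfies condition 2. Finally, $B_i+(W\cap S)=S$ for all $i\in J$. Hence $p(U')\leq p-(\#J-1)$, and
$$\dim U'=u+d\leq\ell(m-p)+\ell(\#J-1)\leq\ell\,(m-p(U')).$$
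So $U'$ satisfies condition 3, which contradicts the maximality of $u$.
\end{itemize}

By \eqref{hall}, Proposition \ref{glue} applies to the $p+1\leq m+1$ families $\{B_0\},\ldots,\{B_p\}$, which have one member each. So $B_0,\ldots,B_p$ have a common complement in $\overline V$. Its preimage is a common complement of $A_0,\ldots,A_m$, and it is the graph of the required matrix $X$.\qed

\subsection{Proof of Corollary \ref{growth}}

The upper bound is \eqref{upper}. Assume that $m=\kappa_q(k)$ is at most $k/(3\log_qk+5)$. Then $m+1\leq k$, so $m$ satisfies the hypothesis of Theorem \ref{small}. This contradicts the definition of $\kappa_q(k)$.

If $\kappa_q(k)\leq m$, then $q\leq m$ by Theorem \ref{folk}, and $k/(3\log_2k+5)<m$. This leaves finitely many pairs $(q,k)$.\qed

\section{Case where $q$ is large}

\subsection{A vector which is not spanned by few others can be avoided}

\begin{lemma}\label{short}Let $x_0,\ldots,x_m$ be nonzero vectors of $V$, and let $t\geq1$ be an integer such that $\binom mtq^{-t}<q^{-m/(q-1)}$. Assume that $x_0$ is not in the span of any $t$ or fewer of the vectors $x_1,\ldots,x_m$. If some linear form vanishes at none of $x_1,\ldots,x_m$, then some linear form vanishes at none of $x_0,\ldots,x_m$.\end{lemma}

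\begin{proof}Let $\xi$ be a random linear form, and let $\Omega$ be the event that $\xi(x_i)\neq0$ for all $i\geq1$. By Lemma \ref{grm}, $\PP(\Omega)\geq q^{-m/(q-1)}$. If the conclusion fails, then
\begin{equation}\label{slices}\PP(\Omega\mid\xi(x_0)=0)\geq q^{-m/(q-1)}\qquad\textrm{and}\qquad\PP(\Omega\mid\xi(x_0)=1)=0.\end{equation}

We use the admissible sets and the numbers $n_j(\xi)$ of Lemma \ref{whitney}. If $I$ is admissible and $\#I\leq t$, then $x_0$ and the $x_i$, $i\in I$, are linearly independent. So, given $\xi(x_0)=c$, the probability that $\xi(x_i)=0$ for all $i\in I$ is $q^{-\#I}$. Thus, for $j\leq t$, the conditional mean of $n_j(\xi)$ does not depend on $c$ and is at most $\binom mjq^{-j}$.

By Lemma \ref{whitney}, the two probabilities in \eqref{slices} lie in a common interval of length at most $\binom mtq^{-t}$. This contradicts the hypothesis on $t$.\end{proof}

\subsection{Proof of Theorem \ref{large}}

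Let $A_0,\ldots,A_m$ be as in \eqref{graphs}, and put $\mu=m/(q-1)$. We have to find a common complement when $k\geq36\mu^2\log_2q$. By Theorem \ref{folk}, we may assume that $m\geq q$, so that $\mu>1$. Put
$$r=\lceil\mu\rceil+1\qquad\textrm{and}\qquad t=\lceil6\mu\log_2q\rceil.$$
Then $3\leq r\leq3\mu\leq k$ and $t\leq7\mu\log_2q$. Moreover,
$$\binom mtq^{-t}\leq\Big(\frac{e\mu}{t}\Big)^t\leq2^{-t}<q^{-\mu}.$$

Let $g:\F_q^{2k}\to\F_q^{k-r}$ be random and put $N_i=A_i\cap\ker g$. We ask for three properties.
\begin{enumerate}
\item The map $g$ is extendable for $A_1,\ldots,A_m$. By Lemma \ref{extend}, this fails with probability at most $1/2$.
\item We have $\dim N_0=r$. This fails only if a nontrivial combination of the coordinates of $g$ vanishes on $A_0$, which has probability at most $q^{k-r}q^{-k}\leq1/8$.
\item The space $N_0$ is disjoint from the sum of any $t$ or fewer of $N_1,\ldots,N_m$. Since $A_0+A_i=\F_q^{2k}$, Lemma \ref{circuit} shows that $N_0$ and $j$ given others have a circuit with probability at most $q^{jr-k}$. By \eqref{bernoulli}, $mq^r\leq q^{4\mu}$. So this property fails with probability at most
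$$\sum_{j=1}^tm^jq^{jr-k}\leq2q^{4\mu t-k}\leq2q^{-8}<\frac14.$$
\end{enumerate}

Fix a map $g$ with these three properties. Among the maps $h=(h_1,\ldots,h_r)$ such that $(g,h)$ is adapted to $A_1,\ldots,A_m$, choose one whose rank on $N_0$ is maximal.

Assume that this rank is less than $r$. Then there is a nonzero $x_0\in N_0\cap\ker h$. After a change of basis of $\F_q^r$, we may also assume that $h_r$ vanishes on $N_0$. For $i\geq1$, the space $N_i\cap\ker(h_1,\ldots,h_{r-1})$ is spanned by one vector $x_i$, and $h_r(x_i)\neq0$.

By property 3 and Lemma \ref{short}, there is a linear form $\xi$ which vanishes at none of $x_0,\ldots,x_m$. If we replace $h_r$ by $\xi$, the map $(g,h)$ is still adapted to $A_1,\ldots,A_m$, and the rank of $h$ on $N_0$ goes up by one. This is a contradiction.

So $h$ is injective on $N_0$, and $(g,h)$ is adapted to $A_0,\ldots,A_m$.\qed

\section{Case where the subspaces are pairwise disjoint, proof of Theorem \ref{spread}}

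Let $A_1,\ldots,A_m$ be pairwise disjoint $k$-subspaces of $V=\F_q^n$, with $m\geq1$. Put $\lambda_r=mq^{-r}$ and $\lambda=\lambda_\rho$, and assume that $19\rho\lambda\leq k$. We show that some $k$-subspace is disjoint from all the $A_i$.

Let $w_1,\ldots,w_k$ be independent random vectors of $V$. Let $G_s$ be the event that $w_1,\ldots,w_s$ are linearly independent modulo each $A_i$. We have $\PP(G_0)=1$, and it is enough to prove that $\PP(G_k)>0$.

\medskip
Let $B_i\subset V^*$ be the annihilator of $A_i$. It has dimension $n-k$, and $B_i+B_j=V^*$ for $i\neq j$.

Fix $0\leq s<k$ and put $r=n-k-s$, so that $r\geq\rho$. Let $N_i$ be the space of the forms of $B_i$ which vanish at $w_1,\ldots,w_s$. When $G_s$ holds, each $N_i$ has dimension $r$. In this case, $G_{s+1}$ holds if and only if none of the events
$$E_i:\quad\textrm{all the forms of }N_i\textrm{ vanish at }w_{s+1}$$
occurs. Given $w_1,\ldots,w_s$ satisfying $G_s$, each $E_i$ has probability $q^{-r}$. A set of these events is independent as soon as the sum of the corresponding $N_i$ is direct.

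\begin{itemize}
\item Assume $\lambda_r\leq1/2$.

By Lemma \ref{bonferroni}, $\PP(G_{s+1})\geq7^{-\lambda_r}\PP(G_s)$.

\item Assume $\lambda_r>1/2$.

Let $t$ be the odd integer with $4\lambda_r-1\leq t<4\lambda_r+1$. We apply Lemma \ref{circuit} to the random map $V^*\to\F_q^s$ given by evaluation at $w_1,\ldots,w_s$. It shows that $j$ given spaces $N_i$ have a circuit with probability at most
$$q^{j(n-k)-n-s(j-1)}=q^{(j-1)r-k}.$$
So the probability that some $t$ or fewer of the $N_i$ are not in direct sum is at most
$$\sum_{j=2}^t\frac{m^j}{j!}\,q^{(j-1)r-k}=\sum_{j=2}^t\frac{\lambda_r^j}{j!}\,q^{(2j-1)r-k}\leq e^{\lambda}q^{10\rho\lambda-k}.$$
Here we have used $2t-1<8\lambda_r+1<10\lambda_r$, and also $r\lambda_r\leq\rho\lambda$, which holds because the sequence $rq^{-r}$ is nonincreasing. By Lemma \ref{bonferroni},
$$\PP(G_{s+1})\geq7^{-\lambda_r}\PP(G_s)-e^{\lambda}q^{10\rho\lambda-k}.$$
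\end{itemize}

If the second case occurs for $R\geq1$ values of $r$, then $2\lambda>2^{R-1}\geq R$, so $R\leq e^{\lambda}$. Furthermore, $\sum_{r\geq\rho}\lambda_r\leq2\lambda$ and $k-10\rho\lambda\geq9\lambda$. Putting the $k$ steps together, we get
$$\PP(G_k)\geq7^{-2\lambda}-e^{2\lambda}2^{-9\lambda}.$$
This is positive because $49e^2<512$.\qed

\section{Case where the family is minimal}

\subsection{Proof of Theorem \ref{minimal}}

By Theorem \ref{folk}, $m\geq q+1$. Put $\mu=m/(q-1)>1$ and $\ell=7\mu$. For a nonempty set $J\subset\{1,\ldots,m\}$, put $d(J)=\dim\sum_{i\in J}A_i-k$. We prove that
\begin{equation}\label{excess}d(\{1,\ldots,m\})\leq(m-1)\ell.\end{equation}
This is obvious if $k<\ell$, so we assume that $\ell\leq k$.

As in Dilworth's truncation \cite{Di}, choose a partition $J_1,\ldots,J_p$ of $\{1,\ldots,m\}$ which minimizes $\sum_{i=1}^p(d(J_i)+\ell)$.

Assume that $p\geq2$. Each part is then a proper subfamily, so it has a common complement. Merging the parts $J_i$, $i\in Q$, cannot decrease the sum, so
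$$d\Big(\bigcup_{i\in Q}J_i\Big)\geq\sum_{i\in Q}d(J_i)+(\#Q-1)\ell.$$
By \eqref{bernoulli}, we have $\mu+3\log_qp+3\leq4\mu+3\leq\ell$. Proposition \ref{glue} now gives a common complement of the whole family, which is impossible.

So $p=1$. Comparing with the partition into singletons, we get \eqref{excess}, and hence the first inequality of the theorem.

A subspace is a common complement of a family if and only if its annihilator is a common complement of the family of annihilators. So the annihilators of the $A_i$ form a minimal family in $V^*$. The first inequality for this family is the second inequality of the theorem.\qed

\subsection{Proof of Proposition \ref{sharp}}

Let $S=\F_q^{k+1}$, with basis $e_0,\ldots,e_k$ and coordinates $x_0,\ldots,x_k$. We consider the following subspaces of $S$, where $c$ runs over $\F_q^*$:
\begin{itemize}
\item the hyperplane $x_0=0$, and the hyperplanes $x_j=cx_0$ for $1\leq j\leq a$;
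\item the subspaces $\{x_1=\cdots=x_{j-1}=0,\ x_j=cx_0\}$ for $a<j\leq2a$, and the subspace $\{x_1=\cdots=x_{2a}=0\}$.
\end{itemize}
There are $m/2$ subspaces of each kind, and those of the second kind have dimension at most $k-a$. Call them all $Z_1,\ldots,Z_m$. Their union is $S$. Each of them contains a vector which lies in no other one: in the order of the list, these vectors are $e_1+\cdots+e_a$, the vectors $e_0+ce_j$, and $e_0$.

Take spaces $C_i$ of dimension $k-\dim Z_i$, and put
$$V=S\oplus C_1\oplus\cdots\oplus C_m,\qquad A_i=Z_i\oplus C_i.$$
The sum of the $A_i$ is $V$, whose dimension is at least $k+am/2=k+\frac{m(m-2)}{4(q-1)}$.

Any linear map $V\to\F_q^k$ vanishes at a nonzero vector of $S$, and this vector lies in some $A_i$. So the family has no common complement.

Now fix $j$, and let $w\in Z_j$ be a vector which lies in no other $Z_i$. Take $f:S\to\F_q^k$ with kernel $\F_qw$. It is injective on $Z_i$ for $i\neq j$. We can extend it to each $C_i$ separately so that it is injective on $A_i$ for all $i\neq j$. So the family is minimal.\qed

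\appendix
\section{Appendix: Sieve inequalities}

The first inequality is the truncated form of Whitney's broken circuit expansion \cite{Wh}; see Dohmen \cite{Do}. We include the proof.

Let $x_1,\ldots,x_m$ be nonzero vectors. A set $I\subset\{1,\ldots,m\}$ is \emph{admissible} if, for all $1\leq j\leq m$, the vector $x_j$ is not in the span of $\{x_i:i\in I,\ i>j\}$. Subsets of an admissible set are admissible, and the vectors indexed by an admissible set are linearly independent.

\begin{lemma}\label{whitney}Let $\xi$ be a linear form and $F=\{i:\xi(x_i)=0\}$. Let $n_j(\xi)$ be the number of admissible subsets of $F$ of size $j$. For all $t\geq1$,
$$0\leq(-1)^{t-1}\Big(\sum_{j=0}^{t-1}(-1)^jn_j(\xi)-\mathbf{1}_{F=\emptyset}\Big)\leq n_t(\xi).$$\end{lemma}

\begin{proof}If $F$ is empty, the middle term is zero. Otherwise, let $i_0$ be the least element of $F$. For $j<i_0$ we have $\xi(x_j)\neq0$, so $x_j$ is not in the span of the $x_i$, $i\in F$. Hence adding $i_0$ to an admissible subset of $F$ gives an admissible set. The alternating sum therefore telescopes, and the middle term is the number of admissible subsets of $F$ of size $t$ which contain $i_0$.\end{proof}

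The second inequality is a standard consequence of Bonferroni's inequalities.

\begin{lemma}\label{bonferroni}Let $E_1,\ldots,E_m$ be events of the same probability $p\leq1/2$, and put $\lambda=mp$. If $\lambda>1/2$, assume that any $t$ or fewer of them are independent, where $t$ is the odd integer with $4\lambda-1\leq t<4\lambda+1$. Then the probability that none of them occurs is at least $7^{-\lambda}$.\end{lemma}

\begin{proof}We have $1-x\geq4^{-x}$ for $0\leq x\leq1/2$. If $\lambda\leq1/2$, the probability is at least $1-\lambda\geq4^{-\lambda}$.

Assume that $\lambda>1/2$ and put $u=t+1$. Then $u$ is even, $u\geq4\lambda$ and $u\geq4$. We apply Bonferroni's inequalities first to the $E_i$ and then to $m$ independent events of probability $p$. The probability is at least
$$\sum_{j=0}^t(-1)^j\binom mjp^j\geq(1-p)^m-\binom mup^u\geq4^{-\lambda}-\frac{\lambda^u}{u!}.$$
Since $u!\geq\sqrt{2\pi u}\,(u/e)^u\geq5(u/e)^u$ and $(e/4)^4<1/4$, we have $\lambda^u/u!\leq4^{-\lambda}/5$. Finally, $\frac45\,4^{-\lambda}\geq(\frac45)^{2\lambda}4^{-\lambda}\geq7^{-\lambda}$.\end{proof}

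\end{document}
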